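\documentclass[a4paper,10pt,notitlepage]{article}
\usepackage{amsmath,amsthm,amsfonts,hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Entanglement of large blocks in the eigenstates of\\ translationally invariant spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keating, Linden and Wells proved that, for any translationally invariant Hamiltonian of a ring of $n$ qubits, the purity of a block of $l$ qubits, averaged over a basis of energy and momentum eigenstates, is at most $2^{-l}+2^l/n$. This bound is empty once $l\geq\log_2n$. We prove the bound $2^{-l}+C/\sqrt n$ for every block size up to half of the ring, and show that the exponent $\frac12$ is optimal. We also prove that the average half-chain entanglement entropy is at least $\log_2n-O(\log\log n)$. This is optimal up to the second term, even for nearest-neighbour interactions. The same argument determines, to leading order, the entanglement of formation of the maximally mixed state of a momentum sector. Translational invariance is the only hypothesis.
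\end{abstract}

\section{Introduction}
The highly excited eigenstates of a quantum spin chain are expected to be strongly entangled. A random state is almost maximally entangled across any cut \cite{Page}, and the eigenstate thermalization hypothesis \cite{Deutsch,Srednicki} suggests similar behaviour in the middle of the spectrum of a chaotic chain. Rigorous results for large blocks exist in special classes of models, such as free fermions \cite{VHBR} and random translationally invariant Hamiltonians with interactions of all orders \cite{SHRE}.

Keating, Linden and Wells \cite{KLW} found that translational invariance alone forces entanglement. They showed that the purity of $l$ consecutive qubits in a ring of $n$, averaged over any joint eigenbasis of the Hamiltonian and the translation operator, exceeds its minimum $2^{-l}$ by at most $2^l/n$. Huang \cite{Huang} showed that the order $1/n$ is attained by nearest-neighbour chains when $l\geq2$ is fixed. Related weak forms of eigenstate thermalization, including versions at finite temperature, are proved in \cite{BKL,Mori,HG,PC}. These estimates concern local observables, or carry constants that grow with the dimension of the block. The bound of \cite{KLW} is weaker than the trivial bound when $l\geq\log_2n$. Applied at $l\approx\frac12\log_2n$ and combined with strong subadditivity, it gives an average half-chain entropy of at least $\frac12\log_2n-O(1)$. We know of no better general lower bound in the literature.

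The same question has recently appeared in the study of mixed states. Thorngren, Gioia and Zhang \cite{TGZ} and Lessa and Lu \cite{LL} showed by counting dimensions that the maximally mixed state of zero momentum is not a mixture of short-range entangled states. Lessa and Lu also gave an upper bound of order $\log n$ on its entanglement of formation.

In this paper blocks of every size are treated. The error term $2^l/n$ is replaced by $C/\sqrt n$, uniformly in $l$, and the lower bound on the half-chain entropy is doubled. Examples show that neither the exponent in the first result nor the leading term in the second can be improved. The proof in \cite{KLW} estimates $4^l$ Pauli coefficients one at a time. We work instead with operators that exchange blocks between two copies of an eigenstate. Suitable products of two such exchanges contain an exchange within one copy, and the average of that over an eigenbasis is a trace.

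Section \ref{model} fixes notation and Section \ref{results} states the results. The uniform purity bound, Theorem \ref{uniform}, is proved in Section \ref{proof1}. Theorem \ref{sum}, which bounds the sum of the purities over all block sizes, is proved in Section \ref{proof2}, where it is also extended to momentum sectors and qudits. The examples are constructed in Section \ref{proof3}. Section \ref{dis} describes what is left open.

\section{Spin chain Hamiltonians and exchange operators}\label{model}
Label the qubits by $\mathbb Z_n$, and let $T$ be the unitary operator on $(\mathbb C^2)^{\otimes n}$ that moves each qubit one step around the ring. We consider any Hamiltonian $G_n=TG_nT^{-1}$, together with any orthonormal basis $\psi_1,\dots,\psi_{2^n}$ of joint eigenstates of $G_n$ and $T$. If the spectrum of $G_n$ is simple then these are just its eigenstates. Conversely, every orthonormal basis of eigenvectors of $T$ is the eigenbasis of some $G_n$ with simple spectrum.

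Write $\psi$ for a member of the basis and $\E$ for the average over the basis. Then for any operator $X$,
\begin{equation}\label{trace}
\E\langle\psi|X|\psi\rangle=\tau(X),\qquad\text{where}\qquad\tau(X)=2^{-n}\Tr X .
\end{equation}
For a set $U$ of sites, $\rho_U$ is the reduced density matrix of $\psi$ on $U$ and $p(U)=\Tr\rho_U^2$ is its purity. The block $\{x+1,\dots,y\}$ is denoted $(x,y]$, and for $U=(0,l]$ we write $\rho_l$ and $p(l)$, with $p(0)=1$. Set
\begin{equation}
P(l)=\E\,p(l),\qquad\Lambda(l)=\sum_{j=0}^lP(j),\qquad S(\rho)=-\Tr\rho\log\rho .
\end{equation}
Logarithms are to base $2$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

Let $\Psi=\psi\otimes\psi$, a state of two rings, and abbreviate $\langle\Psi|X|\Psi\rangle$ to $\langle X\rangle$. The operator $F^t_U$ exchanges site $i$ of the first ring with site $i+t$ of the second, for every $i\in U$. If $U$ and $U+t$ are disjoint, the operator $W^t_U$ acts on a single ring and exchanges sites $i$ and $i+t$ for every $i\in U$. Both are Hermitian and unitary. Three elementary facts will be used.
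\begin{enumerate}
\item[(F1)] The partial expectation of $F^t_U$ in the state $\psi$ of the second ring is $\rho_U$, acting on the first. Its partial expectation over the first ring is $\rho_{U+t}$, acting on the second. In particular $\langle F^t_U\rangle=p(U)$ for every $t$.
\item[(F2)] $F^t_UF^t_V=F^t_{U\triangle V}$. The expectation of a product of operators $F^t_U$ is unchanged if one constant is added to all of the shifts $t$.
\item[(F3)] A permutation of the $n$ qubits with $k$ cycles, counting fixed points, has normalised trace $2^{k-n}$.
\end{enumerate}

\section{Results}\label{results}
The first result removes the dependence of the error term on the size of the block.

\begin{theorem}[Average eigenstate purity for all block sizes]\label{uniform}
For every translationally invariant Hamiltonian $G_n$, every joint orthonormal eigenbasis of $G_n$ and $T$, and every $1\leq l\leq n/2$,
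\begin{equation}
\frac1{2^l}\leq P(l)\leq\frac1{2^l}+\frac C{\sqrt n}.
\end{equation}
For $l\leq\sqrt n$ one may take $C=5$.
\end{theorem}

Every eigenstate has $p(l)\geq2^{-l}$, so Markov's inequality gives the following.

\begin{corollary}[Purity of almost all eigenstates]
For every $1\leq l\leq n/2$ and $\epsilon>0$, the proportion of eigenstates with $p(l)\geq2^{-l}+\epsilon$ is at most $C/(\epsilon\sqrt n)$.
\end{corollary}

The second result is stronger for long blocks. It shows in particular that the mean of $P(l)$ over $l\leq n/2$ is at most $n^{-1+o(1)}$.

\begin{theorem}[Sum of the average purities]\label{sum}
Under the same hypotheses, for every $2\leq l\leq n/2$,
\begin{equation}
\sum_{j=0}^lP(j)\leq C\log^5l .
\end{equation}
\end{theorem}

This controls the entropy at each individual block size.

\begin{corollary}[Entanglement entropy of long blocks]\label{entropy}
For every $2\leq l\leq n/2$,
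\begin{equation}\label{ent}
\E\,S(\rho_l)\geq\log l-5\log\log l-C .
\end{equation}
The proportion of eigenstates whose entropy lies more than $u>0$ below the right hand side is at most $2^{-u}$.
\end{corollary}

The last result shows how little room is left in these bounds. The basis in part (a) is the familiar one; compare the upper bound in \cite{LL}.

\begin{theorem}[Weakly entangled eigenbases]\label{examples}
Let $1\leq l\leq n/2$.
\begin{enumerate}
\item[(a)] The Ising Hamiltonian $\sum_j\sigma^z_j\sigma^z_{j+1}$ and $T$ have a joint orthonormal eigenbasis in which every state satisfies $p(l)\geq1/n$ and $S(\rho_l)\leq\log n$.
\item[(b)] There is a translationally invariant Hamiltonian with simple spectrum for which
\begin{equation}
P(l)\geq\frac1{200\,l^{3/2}\sqrt n}.
\end{equation}
\end{enumerate}
\end{theorem}

By (a) and Corollary \ref{entropy}, the least possible average half-chain entropy is $\log n-O(\log\log n)$. By (b) with $l=\lceil\log n\rceil$, the largest possible value of $P(l)-2^{-l}$, over all $l$ and all $G_n$, lies between $c\,n^{-1/2}\log^{-3/2}n$ and $Cn^{-1/2}$ for large $n$.

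Part (b) also locates the end of the regime of maximal entanglement. The bound of \cite{KLW} gives $2^lP(l)\to1$ when $\frac12\log n-l\to\infty$. On the other hand, $2^lP(l)$ can tend to infinity whenever $l\geq\frac12\log n+2\log\log n$.

\section{Proof of Theorem \ref{uniform}}\label{proof1}
Blocks with $l\leq\sqrt n$ are treated by an induction on the third moment of $\rho_l$. Longer blocks also require Theorem \ref{sum}, whose proof does not use this section.

\subsection{Short blocks}
\begin{lemma}\label{transfer}
Let $\pi$ be a permutation of the $2n$ qubits of the two rings. For $i=1,2$, let $U_i$ be the set of sites of ring $i$ whose qubits are sent to the other ring, and let $V_i$ be the set of sites of ring $i$ that receive qubits from the other ring. Then
\begin{equation}
|\langle\pi\rangle|\leq\big(p(U_1)p(U_2)p(V_1)p(V_2)\big)^{1/4}.
\end{equation}
\end{lemma}
\begin{proof}
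The four sets have a common size $j$. We can write $\pi=(\beta_1\otimes\beta_2)^\dagger F^0_{(0,j]}(\alpha_1\otimes\alpha_2)$, where $\alpha_i$ and $\beta_i$ are permutations of ring $i$ carrying $U_i$ and $V_i$ respectively onto $(0,j]$. Regard $\alpha_i\psi$ and $\beta_i\psi$ as matrices $\xi_i$ and $\eta_i$, with rows indexed by the configurations of $(0,j]$. Then $\langle\pi\rangle=\Tr(\xi_1\eta_1^\dagger\xi_2\eta_2^\dagger)$. The Schatten norms satisfy $\|\xi_i\|_4^4=p(U_i)$ and $\|\eta_i\|_4^4=p(V_i)$, so the claim is H\"older's inequality.
\end{proof}

The next proof rests on the identity $(a\,b)(a\,c)=(b\,c)(a\,b)$ for transpositions, which is familiar from the theory of Jucys--Murphy elements \cite{OV}.

\begin{lemma}\label{third}
Let $1\leq l\leq n/2$ and $U\subseteq(0,l]$. Then
\begin{equation}
\E\,p(U)\leq\big(\E\Tr\rho_U^3\big)^{1/2}\leq2^{-|U|}+\frac{1+\sqrt b}{\sqrt n}
\end{equation}
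with $b=2l$. If $U=(0,l]$, this also holds with $b=2\Lambda(l-1)-1$.
\end{lemma}
\begin{proof}
The first inequality follows from $(\Tr\rho^2)^2\leq\Tr\rho\,\Tr\rho^3$ and Jensen's inequality. For the second, project the second ring of $\sum_{t\in\mathbb Z_n}F^t_U\Psi$ onto $\psi$. By (F1) the result is $n(\rho_U\psi)\otimes\psi$, and $\|\rho_U\psi\|^2=\Tr\rho_U^3$. Hence, by (F2),
\begin{equation}\label{gram}
n^2\Tr\rho_U^3\leq\Big\|\sum_{t\in\mathbb Z_n}F^t_U\Psi\Big\|^2=n\sum_{|t|<l}\langle F^0_UF^t_U\rangle+n\sum_{t=l}^{n-l}\langle F^0_UF^t_U\rangle .
\end{equation}

The first sum on the right is at most $2l$ in modulus. Suppose that $U=(0,l]$ and $0<t<l$. For $\pi=F^0_UF^t_U$ the sets in Lemma \ref{transfer} are
\[
U_1=(l-t,l],\qquad U_2=V_1=(0,t],\qquad V_2=(l,l+t].
\]
So $|\langle F^0_UF^t_U\rangle|\leq p(t)$. The term with shift $-t$ is the complex conjugate of this one. In both cases, therefore, the average modulus of the first sum is at most $b$.

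For $l\leq t\leq n-l$ the sets $U$ and $U+t$ are disjoint, and $F^0_UF^t_U=(I\otimes W^t_U)F^0_U$. By (F1) the second sum equals $\langle J\psi|\rho_U\psi\rangle$, where $J=\sum_{t=l}^{n-l}W^t_U$. If $t\neq t'$, the graph with edges $\{i,i+t\}$ and $\{i,i+t'\}$, $i\in U$, has no cycles, because the successive elements of $U$ along a path form an arithmetic progression of integers with difference $\pm(t-t')$. Thus $W^t_UW^{t'}_U$ has $n-2|U|$ cycles. By (\ref{trace}) and (F3),
\[
\E\|J\psi\|^2=\tau(J^2)\leq n+n^24^{-|U|}.
\]
Put $x^2=\E\Tr\rho_U^3$ with $x\geq0$. Averaging (\ref{gram}) and applying the Cauchy--Schwarz inequality gives
\[
x^2\leq\frac bn+x\Big(2^{-|U|}+\frac1{\sqrt n}\Big),
\]
which implies the stated bound on $x$.
\end{proof}

It follows by induction on $l$ that
\begin{equation}\label{short}
P(l)\leq\big(\E\Tr\rho_l^3\big)^{1/2}\leq2^{-l}+\frac5{\sqrt n}\qquad\text{for }1\leq l\leq\min(\sqrt n,n/2).
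\end{equation}
Indeed, the bound for smaller blocks gives $\Lambda(l-1)\leq7$, so that $b\leq13$, and $1+\sqrt{13}<5$. This proves Theorem \ref{uniform} for $l\leq\sqrt n$.

\subsection{Long blocks}
Define $q(l)=(\Tr\rho_l^{3/2})^2$. The next lemma bounds this by the purities of shorter blocks. Its key step, inequality (\ref{wm}), is a form of the operator weak monotonicity of Lin, Kim and Hsieh \cite{LKH}. A direct proof is included.

\begin{lemma}\label{overlap}
If $s$ and $m$ are positive integers with $ms\leq l\leq n/2$, then
\begin{equation}
q(l)\leq\frac1m\Big(p(l)+2\sum_{i=1}^{m-1}p(is)\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $O_j=\rho_{(j,j+l]}^{1/2}$. For $0<j<l$ put $X=(0,j]$, $Y=(j,l]$ and $Z=(l,l+j]$. In an orthonormal basis for the qubits in $Y$, write
\[
O_0=\sum_{a,b}A_{ab}\otimes|a\rangle\langle b|,\qquad O_j=\sum_{b,e}|b\rangle\langle e|\otimes B_{be},\qquad\psi=\sum_a|a\rangle\otimes\phi_a .
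\]
The $A_{ab}$ act on $X$ and the $B_{be}$ act on $Z$, so they commute. They satisfy $\sum_{a,b}A_{ab}^\dagger A_{ab}=\rho_X$ and $\sum_{b,e}B_{be}B_{be}^\dagger=\rho_Z$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{wm}
|\langle\psi|O_0O_j|\psi\rangle|=\Big|\sum_{a,b,e}\langle B_{be}^\dagger\phi_a|A_{ab}\phi_e\rangle\Big|\leq\langle\psi|\rho_Z|\psi\rangle^{1/2}\langle\psi|\rho_X|\psi\rangle^{1/2}=p(j).
\end{equation}
Also $\langle\psi|O_0^2|\psi\rangle=p(l)$. Let $\bar O=\frac1m\sum_{i=0}^{m-1}O_{is}$. By translational invariance $q(l)=\langle\psi|\bar O|\psi\rangle^2\leq\langle\psi|\bar O^2|\psi\rangle$, and expanding the square proves the lemma.
\end{proof}

To absorb the logarithms in Theorem \ref{sum} we need a small gain over (\ref{short}), on average over an arithmetic progression.

\begin{lemma}\label{gain}
Let $n$ be sufficiently large, $s=\lceil2\log n\rceil$ and $m=\lfloor n^{1/6}\rfloor$. Then
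\begin{equation}
\bar P:=\frac1m\sum_{i=1}^mP(is)\leq\frac C{\sqrt n}\Big(\frac sm\Big)^{1/4}.
\end{equation}
\end{lemma}
\begin{proof}
Put $L=ms$ and $N=\lfloor n/(2s)\rfloor$. Let $a,a'$ range over $\{s,2s,\dots,ms\}$ and $t,t'$ over $\{s,2s,\dots,Ns\}$, and write $F^t_a=F^t_{(0,a]}$. These operators permute the cells $(is,is+s]$ of the two rings rigidly. By (F1),
\begin{equation}\label{gram2}
(Nm\bar P)^2\leq\E\Big\|\sum_{t,a}F^t_a\Psi\Big\|^2=\sum_{t,a,t',a'}\E\langle F^t_aF^{t'}_{a'}\rangle .
\end{equation}
The terms with $(t,a)=(t',a')$ contribute $Nm$.

There are at most $2Nm^3$ other terms with $|t-t'|<L$. In each of them at least one cell changes ring. Thus each set in Lemma \ref{transfer} has at least $s$ sites and lies in a block of length $2L$. By Lemmas \ref{transfer} and \ref{third} and H\"older's inequality, each such term is at most $C\sqrt{L/n}$ in modulus. Since $m^4L\leq n$, together they contribute at most $CNm$.

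Now let $|t-t'|\geq L$. If $a'\leq a$ then $F^t_aF^{t'}_{a'}=(I\otimes W^{t'-t}_{(t,t+a']})F^t_a$. Interchanging $(t,a)$ and $(t',a')$ conjugates the expectation. By (F1), the remaining terms of (\ref{gram2}) therefore add up to
\[
2\operatorname{Re}\sum_{t,a}\E\langle J_{t,a}\psi|\rho_{(t,t+a]}\psi\rangle,\qquad J_{t,a}=\sum_{t':|t-t'|\geq L}\ \sum_{a'\leq a}w_{a'}W^{t'-t}_{(t,t+a']},
\]
where $w_{a'}=1$ for $a'<a$ and $w_a=\frac12$. A product of two different exchanges in $J_{t,a}$ is a non-trivial rigid permutation of cells, so its normalised trace is at most $2^{-s}\leq n^{-2}$. Hence $\E\|J_{t,a}\psi\|^2\leq2Nm$. Since $s\leq a\leq\sqrt n$, (\ref{short}) gives $\E\|\rho_{(t,t+a]}\psi\|^2\leq36/n$. These terms thus contribute at most $CNm\sqrt{Nm/n}$.

For large $n$ we have $Nm\geq nm/(4s)\geq n$, so the last bound dominates the other two. It follows that $\bar P^2\leq C(nNm)^{-1/2}\leq Cn^{-1}\sqrt{s/m}$.
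\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{uniform}]
Let $\sqrt n<l\leq n/2$. By adjusting $C$ we may assume that $n$ is large. Lemma \ref{third} and Theorem \ref{sum} give
\begin{equation}\label{weak}
P(l)^2\leq\E\Tr\rho_l^3\leq\frac{C\log^5n}n .
\end{equation}
Lemmas \ref{overlap} and \ref{gain} then give $\E\,q(l)\leq P(l)/m+2\bar P\leq Cn^{-1/2-1/25}$. H\"older's inequality for the eigenvalues of $\rho_l$ shows that $p(l)\leq q(l)^{1/3}(\Tr\rho_l^3)^{1/3}$. A second application, to the average over the basis, yields
\begin{equation}\label{holder}
P(l)^3\leq\E\,q(l)\cdot\E\Tr\rho_l^3 .
\end{equation}
The right hand side is at most $Cn^{-3/2-1/25}\log^5n\leq Cn^{-3/2}$.
\end{proof}

\section{Proof of Theorem \ref{sum} and extended results}\label{proof2}
A more general statement will be proved. Let $\E$ denote the average over any probability distribution of unit eigenvectors $\psi$ of $T$ such that
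\begin{equation}\label{dominated}
\E\,|\psi\rangle\langle\psi|\leq D\,2^{-n}I
\end{equation}
for some $D\geq1$, and define $P$ and $\Lambda$ with this average. We claim that
\begin{equation}\label{general}
\Lambda(l)\leq C\log(Dl)\log^4l\qquad\text{for }2\leq l\leq n/2 .
\end{equation}
Theorem \ref{sum} is the case $D=1$.

The idea is to construct about $L$ vectors whose overlaps with $\Psi$ are sums of purities at length scale $L$, and to show that they are nearly orthogonal. Each vector is a sum of block exchanges applied to $\Psi$. From one vector to the next, the left ends of the blocks move in \emph{opposite} directions on the two rings. It is this that produces exchanges within a single ring.

\begin{proof}
Fix an integer $L\geq2$ with $6L\leq n$. Write $\Lambda=\Lambda(4L)$ and $\delta=\Lambda(4L)-\Lambda(2L)$, and note that $\Lambda\geq1$. For integers $0\leq x,t<L$ define
\begin{equation}
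M_t=\sum_{z=2L+1}^{5L}F^t_{(2L,z]},\qquad v(x,t)=F^t_{(x,2L]}M_t\Psi=\sum_{z=2L+1}^{5L}F^t_{(x,z]}\Psi .
\end{equation}
The operator $M_t$ is Hermitian, has norm at most $3L$, and acts only on sites in $(2L,6L]$ of either ring. By (F1) and (F2),
\begin{equation}\label{basic}
\E\langle\Psi|v(x,t)\rangle\geq\delta,\qquad\E\|v(x,t)\|^2=\E\langle M_t^2\rangle=\sum_{z,z'}P(|z-z'|)\leq6L\Lambda .
\end{equation}

\medskip\noindent\emph{Step 1: exchanges within one ring.}
Let $X=\{x_0,\dots,x_0+s-1\}\subseteq\{0,\dots,L-1\}$ and $\max(1,s-1)\leq\Delta<L$. Let
\[
R_X=\sum_{x\in X}W^\Delta_{(x_0,x]}
\]
act on either one of the rings. We show that, for $0\leq t<L$,
\begin{equation}\label{single}
\E\|R_XM_t\Psi\|^2\leq CKsL\Lambda,\qquad\text{where }K=\log(DL).
\end{equation}
The operators $\varepsilon_j=W^\Delta_{\{x_0+j\}}$, $1\leq j<s$, act on disjoint pairs of sites. In the state $\tau$ they are independent random signs of mean $\frac12$. With $\zeta_0=1$ and $\zeta_j=\varepsilon_1\cdots\varepsilon_j$ we have $R_X=\sum_{j=0}^{s-1}\zeta_j$, and
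\[
\sum_{j=1}^{s-1}\Big(\zeta_j-\tfrac12\zeta_{j-1}\Big)=\tfrac12R_X-1+\tfrac12\zeta_{s-1}.
\]
The left hand side is a sum of martingale differences bounded by $\frac32$. By Azuma's inequality \cite{Azuma}, its modulus exceeds $u\sqrt s$ with probability at most $2e^{-2u^2/9}$. So for a suitable absolute constant $C_0$, the spectral projector $Q$ onto $R_X^2>C_0Ks$ has $\tau(Q)\leq1/(DL^2)$. By (\ref{dominated}), $\E\langle Q\rangle\leq L^{-2}$.

Since $R_X$ acts on sites in $(0,2L]$, it commutes with $M_t$. As $\|R_X\|\leq s$,
\[
R_X^2M_t^2\leq C_0Ks\,M_t^2+9s^2L^2Q .
\]
Taking expectations, and using (\ref{basic}) and $s\leq L$, proves (\ref{single}).

\medskip\noindent\emph{Step 2: near orthogonality.}
For $1\leq\Delta<L$ let $\mathcal B_\Delta$ be the set of integer points $(x,y)$ with $0\leq x\leq y\leq\min(x+\Delta,L-1)$. We show that
\begin{equation}\label{band}
\E\Big|\sum_{(x,y)\in\mathcal B_\Delta}\langle v(x,\Delta)|v(y,0)\rangle\Big|\leq CKL^2\Lambda\log L .
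\end{equation}
Consider first a square $X\times Y\subseteq\mathcal B_\Delta$, where $X=\{x_0,\dots,x_1\}$ and $Y=\{y_0,\dots,y_1\}$ have $s$ elements each. Then
\begin{equation}\label{order}
x_0\leq x_1\leq y_0\leq y_1\leq x_0+\Delta\leq x_1+\Delta<2L .
\end{equation}
For $x\in X$ and $y\in Y$ put
\[
A=F^\Delta_{(x_0,2L]},\qquad A_x=F^\Delta_{(x_0,x]},\qquad B=F^0_{(y_0,2L]},\qquad B_y=F^0_{(y_0,y]},
\]
so that $\langle v(x,\Delta)|v(y,0)\rangle=\langle M_\Delta AA_xB_yBM_0\rangle$. The ordering (\ref{order}) has three consequences.
\begin{itemize}
\item $A_x$ and $B_y$ have disjoint supports, so they commute.
\item $B$ fixes the sites $(x_0,x]$ of the first ring, and moves the sites $(x_0+\Delta,x+\Delta]$ of the second ring to the same positions in the first. Hence $BA_xB=W^\Delta_{(x_0,x]}\otimes I$.
\item $A$ fixes the sites $(y_0,y]$ of the second ring, and moves the sites $(y_0,y]$ of the first ring to $(y_0+\Delta,y+\Delta]$ in the second. Hence $AB_yA=I\otimes W^\Delta_{(y_0,y]}$.
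\end{itemize}
Therefore $AA_xB_yB=(AB_yA)\,AB\,(BA_xB)$, and the sum over the square factorises:
\[
\sum_{x\in X}\sum_{y\in Y}\langle v(x,\Delta)|v(y,0)\rangle=\big\langle(I\otimes R_Y)M_\Delta\Psi\,\big|\,AB\,(R_X\otimes I)M_0\Psi\big\rangle .
\]
The operator $AB$ is unitary. By the Cauchy--Schwarz inequality and (\ref{single}), the average modulus of this sum is at most $CKsL\Lambda$.

Now partition $\mathcal B_\Delta$ into the maximal dyadic squares of $\mathbb Z^2$ that it contains, allowing single points. A maximal square of side $s$ has a parent that is not contained in $\mathcal B_\Delta$. It therefore lies within distance $Cs$ of the boundary of the polygon defining $\mathcal B_\Delta$. This boundary has length at most $CL$, so by comparing areas there are at most $CL/s$ such squares. Summing over $s=1,2,4,\dots$ up to $L$ proves (\ref{band}).

\medskip\noindent\emph{Step 3: a random family.}
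Choose $\alpha$ uniformly in $[0,1]$, toss a coin of bias $\alpha$ repeatedly, and let $h_t$ be the number of heads in the first $t$ tosses. The increment $h_{t+\Delta}-h_t$ is uniform on $\{0,\dots,\Delta\}$, because
\[
\int_0^1\binom\Delta j\alpha^j(1-\alpha)^{\Delta-j}\,d\alpha=\frac1{\Delta+1}.
\]
Independently choose $g$ uniformly in $\{0,\dots,2L-1\}$, and put $g_t=g-h_t$ for $0\leq t<L$. These choices are independent of $\psi$. Conditionally on the tosses, $g_t$ takes each value in $\{0,\dots,L-1\}$ with probability $1/(2L)$. It follows that, for $0\leq x,y<L$ and $0\leq t<t+\Delta<L$,
\[
\Pr(g_{t+\Delta}=x,\ g_t=y)=
\begin{cases}\dfrac1{2L(\Delta+1)}&\text{if }(x,y)\in\mathcal B_\Delta,\\[2mm]0&\text{otherwise.}\end{cases}
\]
Let $\Xi=\sum_tv(g_t,t)$, where the sum is over those $0\leq t<L$ with $0\leq g_t<L$. Write $\E'$ for the average over $\psi$ and all the random choices. By (\ref{basic}), $\E'\langle\Psi|\Xi\rangle\geq L\delta/2$. By (F2), $\langle v(x,t+\Delta)|v(y,t)\rangle$ does not depend on $t$. Hence (\ref{basic}) and (\ref{band}) give
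\[
\frac{L^2\delta^2}4\leq\E'\|\Xi\|^2\leq6L^2\Lambda+2\sum_{\Delta=1}^{L-1}\frac{L-\Delta}{2L(\Delta+1)}\,CKL^2\Lambda\log L\leq CKL^2\Lambda\log^2L .
\]
Consequently
\begin{equation}\label{recursion}
\sqrt{\Lambda(4L)}-\sqrt{\Lambda(2L)}\leq\frac\delta{\sqrt\Lambda}\leq C\sqrt{\log(DL)}\,\log L .
\end{equation}

\medskip\noindent\emph{Step 4: summing over scales.}
For $9\leq l\leq n/2$ take $L=\lceil l/4\rceil$. Then $6L\leq2l\leq n$, $4L\geq l$ and $2L\leq2l/3$. So (\ref{recursion}) implies
\[
\sqrt{\Lambda(l)}\leq\sqrt{\Lambda(\lfloor2l/3\rfloor)}+C\sqrt{\log(Dl)}\,\log l .
\]
After at most $C\log l$ iterations the argument of $\Lambda$ is at most $8$, and then $\Lambda$ is at most $9$. This proves (\ref{general}).
\end{proof}

\subsection{Entanglement entropy}
Lemma \ref{overlap}, with $s=1$ and $m=l$, holds for every eigenvector of $T$. Together with (\ref{general}) it gives
\begin{equation}\label{qbound}
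\E\,q(l)\leq\frac{2\Lambda(l)}l\leq\frac{C\log(Dl)\log^4l}l .
\end{equation}
If $\lambda_i$ are the non-zero eigenvalues of $\rho_l$, concavity of the logarithm gives
\begin{equation}\label{renyi}
S(\rho_l)=-2\sum_i\lambda_i\log\lambda_i^{1/2}\geq-\log q(l).
\end{equation}
Take $D=1$. Jensen's inequality applied to (\ref{qbound}) and (\ref{renyi}) proves (\ref{ent}), and Markov's inequality for $q(l)$ proves the rest of Corollary \ref{entropy}. \qed

\medskip
Eigenstates of much lower entropy are far rarer than Markov's inequality suggests. Suppose that a proportion $f>0$ of the basis has $S(\rho_l)\leq S_0$. The uniform distribution on these states satisfies (\ref{dominated}) with $D=1/f$, and each of them has $q(l)\geq2^{-S_0}$. Thus (\ref{qbound}) gives
\begin{equation}
f\leq l\exp\Big(-\frac{c\,l\,2^{-S_0}}{\log^4l}\Big).
\end{equation}

\subsection{Momentum sectors}
Let $\omega$ be the maximally mixed state on any one eigenspace of $T$. Its half-chain entanglement of formation $E_F(\omega)$ is the minimum of $\E\,S(\rho_{\lfloor n/2\rfloor})$ over all decompositions $\omega=\E\,|\psi\rangle\langle\psi|$.

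\begin{corollary}[Entanglement of formation of a momentum sector]
For $n\geq4$,
\begin{equation}
\log n-5\log\log n-C\leq E_F(\omega)\leq\log n .
\end{equation}
\end{corollary}
\begin{proof}
At least half of all binary strings of length $n$ have $n$ distinct translates. So each eigenspace of $T$ has dimension at least $2^n/(2n)$. Every decomposition of $\omega$ consists of eigenvectors of $T$, and it satisfies (\ref{dominated}) with $D=2n$. The lower bound follows from (\ref{qbound}) and (\ref{renyi}). For the upper bound, use the basis of Theorem \ref{examples}(a).
\end{proof}

In particular, the logarithmic upper bound of \cite{LL} has the correct order.

\subsection{Qudits and higher dimensional lattices}
For sites of dimension $d\geq2$, the trace in (F3) becomes $d^{k-n}$ and the signs $\varepsilon_j$ have mean $1/d$. The martingale differences $\zeta_j-\zeta_{j-1}/d$ are still bounded by $\frac32$, and $R_X$ appears in their sum with coefficient $1-1/d\geq\frac12$. Theorems \ref{uniform} and \ref{sum} and Corollary \ref{entropy} therefore hold with $d^{-l}$ in place of $2^{-l}$, and with constants independent of $d$. Treating each cross-section as one site, they apply to slabs in any lattice that is periodic and translationally invariant in one direction.

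\section{Proof of Theorem \ref{examples}}\label{proof3}
\begin{proof}[Proof of (a)]
The translates of a computational basis state span a $T$-invariant subspace on which the Ising Hamiltonian is a scalar. Diagonalise $T$ in each such subspace. Every resulting state is a sum of at most $n$ product states, so $\rho_l$ has rank at most $n$.
\end{proof}

Part (b) uses the following standard facts \cite{Fulton}. Under the actions of $U(d)$ and the symmetric group, $(\mathbb C^d)^{\otimes N}=\bigoplus_\lambda V_\lambda\otimes S_\lambda$, where $\lambda$ runs over Young diagrams with $N$ boxes and at most $d$ rows, and $V_\lambda$ is irreducible with highest weight $\lambda$. The dimension of $V_\lambda\otimes S_\lambda$ is the number of words in $\{1,\dots,d\}^N$ of Robinson--Schensted--Knuth shape $\lambda$. The number of rows of that shape is the length of the longest strictly decreasing subsequence of the word. The use of rotated highest weight vectors, and of the fact that most shapes have $O(\sqrt N)$ rows, is borrowed from quantum state estimation \cite{Keyl,OW}.

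\begin{proof}[Proof of (b)]
Put $d=2^l$, $N=\lfloor n/l\rfloor$ and $r=\lfloor4\sqrt N\rfloor$. Divide the ring into $N$ consecutive blocks of length $l$ and a remainder, so that its Hilbert space is $(\mathbb C^d)^{\otimes N}\otimes\mathcal H'$. Let $\mathcal K$ be the sum of the spaces $V_\lambda\otimes S_\lambda\otimes\mathcal H'$ over diagrams with at most $r$ rows. The proportion of words with a strictly decreasing subsequence of length $k=r+1$ is at most
\[
\binom Nk\frac1{k!}\leq\Big(\frac{e^2N}{k^2}\Big)^k\leq\Big(\frac{e^2}{16}\Big)^k<\frac12 .
\]
Hence $\dim\mathcal K\geq2^{n-1}$.

Call a unit vector \emph{thin} if it lies in $V^{\otimes N}\otimes\mathcal H'$ for some subspace $V\subseteq\mathbb C^d$ of dimension at most $r$. If $\lambda$ has at most $r$ rows, then a unit highest weight vector of $V_\lambda$, tensored with any unit vector of $S_\lambda\otimes\mathcal H'$, is thin. So are its images under $U(d)$. Averaging over $U(d)$ and using Schur's lemma shows that the maximally mixed state on $\mathcal K$ is a mixture of thin vectors.

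The basis is now built one vector at a time. Suppose that fewer than $2^{n-2}$ orthonormal eigenvectors of $T$ have been chosen, and let $R$ be the projector onto their orthogonal complement. The expectation of $R$ in the maximally mixed state on $\mathcal K$ is at least $\frac12$. So some thin vector $v$ has $\|Rv\|^2\geq\frac12$.

Let $\Pi$ be the projector onto the corresponding subspace $V$, acting on the block $(0,l]$, and put $\bar\Pi=\frac1n\sum_{t\in\mathbb Z_n}T^t\Pi T^{-t}$. At least $N$ of the projectors in this sum fix $v$, so $\bar\Pi\geq\frac Nn|v\rangle\langle v|$. The largest eigenvalue of $R\bar\Pi R$ is therefore at least $N/(2n)$. This operator commutes with $T$, so its top eigenspace contains a unit eigenvector $\psi$ of $T$, which lies in the range of $R$. Add $\psi$ to the basis. It satisfies $\Tr(\rho_l\Pi)=\langle\psi|\bar\Pi|\psi\rangle\geq N/(2n)$, and hence
\[
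p(l)\geq\frac{(\Tr\rho_l\Pi)^2}{\Tr\Pi}\geq\frac{N^{3/2}}{16n^2}.
\]

After $2^{n-2}$ steps, complete the basis with arbitrary orthonormal eigenvectors of $T$, and take $G_n=\sum_kk|\psi_k\rangle\langle\psi_k|$. Then $P(l)\geq N^{3/2}/(64n^2)$. Since $N\geq n/(2l)$, the result follows.
\end{proof}

\section{Discussion and open questions}\label{dis}
\subsection{Tightness of the bound in Theorem \ref{uniform} at a given block size}
Theorem \ref{uniform} is optimal, up to a factor $\log^{3/2}n$, as a bound uniform in $l$. It does not give the correct order at each $l$. For $\sqrt n<l\leq n/2$, inserting (\ref{weak}) and (\ref{qbound}) into (\ref{holder}) gives
\begin{equation}
P(l)\leq\frac{C\log^{10/3}n}{(nl)^{1/3}}.
\end{equation}
The largest possible average half-chain purity thus lies between $1/n$ and $n^{-2/3+o(1)}$. We expect $1/n$ to be the true order, but have not proved this. Up to logarithms, it is established here for the mean of $P(l)$ over block sizes, and for $\E\,q(l)$ at each $l$ proportional to $n$.

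\subsection{Tightness of the bound in Theorem \ref{sum}}
We know of no example in which $\Lambda(n/2)$ is unbounded. A constant bound would remove the term $5\log\log l$ from Corollary \ref{entropy}. The Ising basis would then minimise the average half-chain entropy to within an additive constant.

\subsection{Nearest-neighbour Hamiltonians}
The example in Theorem \ref{examples}(a) has a highly degenerate spectrum, and that in Theorem \ref{examples}(b) is not required to be local. A generic translationally invariant nearest-neighbour chain is expected to obey a volume law \cite{Huang}. Theorem \ref{examples} shows that any proof of this must use more than the symmetry. The question raised in \cite{KLW}, of whether translational invariance can be dropped for random nearest-neighbour chains, is not addressed by our method.

\end{document}
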